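\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\begin{center}
{\bf Van der Waerden Conjecture for Mixed Discriminants via Rank-One Replacement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Gurvits's theorem, conjectured by Bapat, that $(\frac1n I,\dots,\frac1n I)$ is the only minimizer of the mixed discriminant among doubly stochastic $n$-tuples of hermitian matrices, the minimum being $\frac{n!}{n^n}$. The proof is self-contained and uses only linear algebra and the inequality between arithmetic and geometric means. A dimension count takes the place of the theory of stable and hyperbolic polynomials. Uniqueness comes with an explicit stability estimate.
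\end{abstract}

\section{Introduction}

A square matrix with nonnegative entries is doubly stochastic when all of its row sums and column sums are $1$. Van der Waerden asked in 1926 how small the permanent
$$\per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n A(i,\sigma(i))$$
of such an $n\times n$ matrix can be. Falikman \cite{Fa} and Egorychev \cite{Eg} showed in 1981 that the answer is $\frac{n!}{n^n}$, and Egorychev showed that only the matrix with constant entries $\frac1n$ achieves it.

The mixed discriminant of a tuple ${\bf A}=(A_1,\dots,A_n)$ of $n\times n$ matrices is
\begin{equation}\label{def}
D({\bf A})=D(A_1,\dots,A_n)=\mbox{the coefficient of $t_1\cdots t_n$ in }\det(t_1A_1+\dots+t_nA_n).
\end{equation}
For diagonal matrices it is the permanent of the array formed by their diagonals. Following Bapat \cite{Ba}, we call a tuple of complex hermitian matrices doubly stochastic, and write ${\bf A}\in D_n$, if
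\begin{enumerate}
\item every $A_i$ is positive semidefinite ($A_i\succeq0$);
\item every $A_i$ has trace $1$;
\item $A_1+\dots+A_n=I$.
\end{enumerate}
Bapat conjectured, for real matrices, that $D({\bf A})\ge\frac{n!}{n^n}$ on $D_n$, with equality only at ${\bf J}_n=(\frac1nI,\dots,\frac1nI)$. Gurvits \cite{Gu06} proved this in the complex case. He used optimality conditions under semidefinite constraints, Alexandrov's inequality \cite{Al} and the description of its equality cases.

The simplest proof we know of is Gurvits's later one \cite{Gu08}, an induction on the capacity of stable polynomials. Laurent and Schrijver \cite{LS} give a concise account of it for permanents. That proof needs to know that stability survives differentiation and passage to limits, and that it forces univariate restrictions to have real roots. For uniqueness it also uses G{\aa}rding's theorem \cite{Ga} on the convexity of hyperbolicity cones. Gurvits and Leake \cite{GL} recently gave another approach to uniqueness, valid in greater generality, which combines capacity bounds for stable polynomials with a theorem on minimizers of symmetric multilinear forms.

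Our proof rests on the following observation. A step of Gurvits's induction needs only one inequality between \emph{three} mixed discriminants. Any three linear functionals take the same values at a given positive semidefinite matrix as at some positive semidefinite matrix of rank at most one, because the hermitian $2\times2$ matrices form a real space of dimension \emph{four}. A rank-one argument lowers the order of a mixed discriminant by one. So the required inequality reduces to the arithmetic/geometric means (AM/GM) inequality for the eigenvalues of a single matrix.

The rank reduction itself is well known in semidefinite programming \cite{Bar,Pa,HZ}, but we have not seen it applied to this problem. The inductive scheme is adapted from \cite{Gu08,Gu09}, and our computation for uniqueness is a matrix version of the one for permanents in \cite{LS}. No result of these papers is assumed. Sections 2--4 contain the whole proof.

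\section{Basic Facts about Mixed Discriminants}

The arguments of $D$ are always hermitian. We write $X\succ0$ if $X$ is positive definite, and $X^{[k]}$ for a list of $k$ copies of $X$. The four facts below are standard; see \cite{Ba,GS}.

\medskip\noindent{\bf Fact 1.}
$D$ is real, symmetric, linear in each argument, and invariant under conjugation of all arguments by the same unitary matrix.

For linearity, expand (\ref{def}) by columns to get $D({\bf A})=\sum_{\sigma\in S_n}\det M_\sigma$, where $M_\sigma$ takes its $j$th column from $A_{\sigma(j)}$. The other properties are immediate from (\ref{def}).

\medskip\noindent{\bf Fact 2.}
If $X\succ0$, then
$$D(X^{[n]})=n!\,\det X,\qquad D(Y,X^{[n-1]})=(n-1)!\,\det X\cdot\tr(X^{-1}Y).$$

Indeed, the term of $\det(t_1Y+sX)$ that is linear in $t_1$ is $t_1s^{n-1}\det X\cdot\tr(X^{-1}Y)$. Put $s=t_2+\dots+t_n$ to get the second formula, and then $Y=X$ to get the first.

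\medskip\noindent{\bf Fact 3.}
Let $n\ge2$. For a unit vector $v$, let $X^v$ be the compression of $X$ to $v^\perp$, that is, $X$ with its last row and column deleted in a fixed orthonormal basis ending with $v$. Then
$$D(A_1,\dots,A_{n-1},vv^*)=D(A_1^v,\dots,A_{n-1}^v).$$

This follows from $\det(X+t\,vv^*)=\det X+t\det X^v$. Compressions of positive definite matrices are positive definite. So the spectral decomposition of $A_n$ and induction on $n$ show that $D({\bf A})>0$ whenever all $A_i\succ0$.

\medskip\noindent{\bf Fact 4.}
If $B_1,\dots,B_m\succeq0$ have sum $B\succ0$, and $t_1,\dots,t_m>0$, then
$$\det\Big(\sum_i t_iB_i\Big)\ \ge\ \det B\cdot\prod_i t_i^{\tr(B^{-1}B_i)}.$$

Replacing $B_i$ by $B^{-1/2}B_iB^{-1/2}$, we may assume that $B=I$. Let $u$ run over an orthonormal eigenbasis of $\sum_it_iB_i$. The numbers $u^*B_iu$ are nonnegative and their sum over $i$ is $1$. By weighted AM/GM, the eigenvalue $\sum_it_i\,u^*B_iu$ is at least $\prod_it_i^{u^*B_iu}$. Now take the product over $u$.

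\section{Basic Facts about Rank-One Replacement}

\subsection{Three linear functionals}

The first lemma is a complex case of the Barvinok--Pataki rank reduction \cite{Bar,Pa}; see also \cite{HZ}. It is closely related to the Toeplitz--Hausdorff theorem.

\begin{lemma}\label{rank}
Let $L$ be a real-linear map from the hermitian $n\times n$ matrices to $\mathbb R^3$, and let $C\succeq0$. Then $L(C)=L(c\,vv^*)$ for some $c\ge0$ and some unit vector $v\in\mathbb C^n$.
\end{lemma}

\begin{proof}
Among the positive semidefinite matrices with image $L(C)$, choose one of least rank $r$. Suppose that $r\ge2$, and write this matrix as $VV^*$ with $V$ of size $n\times r$. The hermitian $r\times r$ matrices form a real space of dimension $r^2>3$, so $L(VHV^*)=0$ for some hermitian $H\ne0$. Divide $H$ by an eigenvalue of largest absolute value. Then $I-H$ is positive semidefinite and singular. Hence $V(I-H)V^*$ is positive semidefinite, has image $L(C)$, and has rank less than $r$. This is a contradiction.
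\end{proof}

The inequality in the next lemma is classical \cite{Al,Ga}. What matters here is its proof.

\begin{lemma}\label{amgm}
Let $1\le k\le n$, let $X,Y\succ0$, and let ${\bf C}=(C_{k+1},\dots,C_n)$ be a list of positive definite matrices, all of size $n\times n$. Then
\begin{equation}\label{three}
D(Y,X^{[k-1]},{\bf C})^k\ \ge\ D(X^{[k]},{\bf C})^{k-1}\,D(Y^{[k]},{\bf C}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and use induction on $n$. If $n=k$, the list ${\bf C}$ is empty. By Fact 2, dividing (\ref{three}) by $(n!\det X)^n$ turns it into
$$\Big(\frac1n\tr(X^{-1}Y)\Big)^n\ge\det(X^{-1}Y).$$
This is AM/GM for the eigenvalues of $X^{-1}Y$, which are positive.

Let $n>k$. The three mixed discriminants in (\ref{three}) are linear functionals of $C_n$. By Lemma \ref{rank} we can replace $C_n$ by some $c\,vv^*$ without changing any of them. By Fact 3, inequality (\ref{three}) is then $c^k$ times the same inequality for the positive definite matrices $X^v,Y^v,C_{k+1}^v,\dots,C_{n-1}^v$ of order $n-1$. That inequality holds by induction.
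\end{proof}

\subsection{Merging the arguments}

The next proposition is Gurvits's induction \cite{Gu08,Gu09} run in the opposite direction, with explicit weights in place of the infima that define capacity.

\begin{proposition}\label{merge}
Let $A_1,\dots,A_n\succ0$. There are $t_1,\dots,t_n>0$ such that the averages $X_k=\frac1k(t_1A_1+\dots+t_kA_k)$ satisfy
\begin{equation}\label{chain}
D(X_k^{[k]},A_{k+1},\dots,A_n)\ \le\ t_1\cdots t_k\,D({\bf A}),\qquad 1\le k\le n.
\end{equation}
\end{proposition}

\begin{proof}
Take $t_1=1$. Let $k\ge2$, and suppose that $t_1,\dots,t_{k-1}$ have been chosen. Write $X=X_{k-1}$ and ${\bf C}=(A_{k+1},\dots,A_n)$, and put
$$a=D(X^{[k]},{\bf C}),\qquad b=D(X^{[k-1]},A_k,{\bf C}),\qquad t_k=\frac ab.$$
These numbers are positive by Fact 3. Since $X_k=\frac1k((k-1)X+t_kA_k)$, linearity gives
$$D(X_k,X^{[k-1]},{\bf C})=\frac{(k-1)a+t_kb}{k}=a.$$
Lemma \ref{amgm} with $Y=X_k$ therefore gives $D(X_k^{[k]},{\bf C})\le a=t_kb$. Finally, $b\le t_1\cdots t_{k-1}D({\bf A})$ by the previous step.
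\end{proof}

\section{Proof of Bapat's conjecture}

\begin{theorem}\label{main}
Let ${\bf A}\in D_n$.
\begin{enumerate}
\item $D({\bf A})\ge\dfrac{n!}{n^n}$.
\item Equality holds if and only if ${\bf A}={\bf J}_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. We use (\ref{chain}) with $k=n$ for the bound and with $k=n-1$ for uniqueness. Every tuple in $D_n$ is a limit of the positive definite tuples $(1-\epsilon){\bf A}+\epsilon{\bf J}_n\in D_n$. Hence a non-strict inequality between continuous functions on $D_n$ needs to be checked only when all $A_i\succ0$.

\begin{enumerate}
\item Let all $A_i\succ0$. By Proposition \ref{merge} and Facts 2 and 4,
\begin{equation}\label{bound}
t_1\cdots t_n\,D({\bf A})\ \ge\ n!\det X_n=\frac{n!}{n^n}\det\Big(\sum_{i=1}^nt_iA_i\Big)\ \ge\ \frac{n!}{n^n}\,t_1\cdots t_n .
\end{equation}

\item By Fact 2, $D({\bf J}_n)=\frac{n!}{n^n}$. For the converse, let $\lambda_1,\dots,\lambda_n\in[0,1]$ be the eigenvalues of $A_n$. Their sum is $1$. We claim that, with the convention $0^0=1$,
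\begin{equation}\label{entropy}
D({\bf A})\ \ge\ \frac{(n-1)!}{(n-1)^{n-1}}\prod_{l=1}^n(1-\lambda_l)^{1-\lambda_l}.
\end{equation}
Both sides are continuous on $D_n$, so we may assume that all $A_i\succ0$, and hence that $0<\lambda_l<1$. By Fact 1 we may also assume that $A_n=\Diag(\lambda_1,\dots,\lambda_n)$. Let $S_j$ be the matrix $\sum_{i<n}t_iA_i$ with its $j$th row and column deleted. Proposition \ref{merge} and Facts 3 and 2 give
\begin{equation}\label{minors}
t_1\cdots t_{n-1}\,D({\bf A})\ \ge\ D(X_{n-1}^{[n-1]},A_n)=\frac{(n-1)!}{(n-1)^{n-1}}\sum_{j=1}^n\lambda_j\det S_j .
\end{equation}
The matrices $A_1,\dots,A_{n-1}$ have sum $\Diag(1-\lambda_1,\dots,1-\lambda_n)$. Deleting their $j$th rows and columns and applying Fact 4, we get
$$\det S_j\ \ge\ \prod_{l\ne j}w_l,\qquad\mbox{where}\quad w_l=(1-\lambda_l)\prod_{i<n}t_i^{A_i(l,l)/(1-\lambda_l)}.$$
Weighted AM/GM and the identity $\sum_{j\ne l}\lambda_j=1-\lambda_l$ now give
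$$\sum_j\lambda_j\det S_j\ \ge\ \prod_j(\det S_j)^{\lambda_j}\ \ge\ \prod_lw_l^{1-\lambda_l}=\prod_l(1-\lambda_l)^{1-\lambda_l}\prod_{i<n}t_i^{\tr A_i}.$$
As $\tr A_i=1$, the factors $t_i$ cancel in (\ref{minors}). This proves (\ref{entropy}) on all of $D_n$.

The function $x\log x$ is strictly convex on $[0,1]$, and the numbers $1-\lambda_l$ have mean $\frac{n-1}n$. So unless all $\lambda_l=\frac1n$, the right side of (\ref{entropy}) is strictly larger than
$$\frac{(n-1)!}{(n-1)^{n-1}}\Big(\frac{n-1}n\Big)^{n-1}=\frac{n!}{n^n}.$$
Thus $D({\bf A})=\frac{n!}{n^n}$ forces $A_n=\frac1nI$. By symmetry it forces $A_i=\frac1nI$ for every $i$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}
For ${\bf A}\in D_n$ and every $i$,
$$D({\bf A})\ \ge\ \frac{n!}{n^n}\exp\Big(\frac12\tr\big((A_i-\tfrac1nI)^2\big)\Big).$$
\end{corollary}

\begin{proof}
We may assume that $i=n\ge2$. Since $(x\log x)''\ge1$ on $(0,1]$, Taylor's formula at $\frac{n-1}n$ gives
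$$\sum_l(1-\lambda_l)\log(1-\lambda_l)\ \ge\ (n-1)\log\frac{n-1}n+\frac12\sum_l\Big(\lambda_l-\frac1n\Big)^2 .$$
Substitute this into (\ref{entropy}).
\end{proof}

\section{Consequences and Connections}

\subsection{Capacity}

For an arbitrary tuple of positive semidefinite matrices, let
$$\Capa({\bf A})=\inf_{t_1,\dots,t_n>0}\frac{\det(\sum_it_iA_i)}{t_1\cdots t_n}.$$
The first inequality in (\ref{bound}) does not use double stochasticity, so $D({\bf A})\ge\frac{n!}{n^n}\Capa({\bf A})$ for positive definite tuples. Adding $\epsilon I$ to each $A_i$ does not decrease the capacity, so letting $\epsilon\to0$ extends the bound to all semidefinite tuples. This is the inequality behind the approximation algorithm of Gurvits and Samorodnitsky \cite{GS}.

\subsection{Permanents, real matrices and stable polynomials}

For diagonal tuples, Theorem \ref{main} is the theorem of Falikman and Egorychev. For real symmetric tuples it is Bapat's conjecture as he posed it. Even in these cases the proof passes through general hermitian matrices, since the vector $v$ in Lemma \ref{rank} need be neither a coordinate vector nor real. The real analogue of that lemma is false: three linear functionals determine a real symmetric $2\times2$ matrix.

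Our argument depends on having matrices to compress. It does not recover the more general theorems for stable polynomials \cite{Gu08}, mixed volumes \cite{Gu09} or strongly log-concave polynomials \cite{GL}.

\end{document}
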